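# Retarded quantum backreaction across a sonic horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-loop backreaction equations of a one-dimensional Bose gas across a sonic horizon. For any monotonically accelerated transonic flow, we show that the retarded response to a quantum stress relaxing to its Hawking value selects a unique stationary solution. This solution has no undulation in the black-hole interior, contrary to a recent prediction. For the waterfall and δ-peak configurations we obtain it in the whole space, the interior profile being a single frequency integral of scattering amplitudes. For a near-critical waterfall, backreaction raises the upstream Mach number by about $0.11/\rho\xi$ and lowers the downstream one by about $0.04/\rho\xi$. Both signs are opposite to those found previously.

---

A Bose gas flowing from a subsonic to a supersonic region emits the acoustic counterpart of Hawking radiation [1,2], whose correlations have been measured [3]. Since the microscopic Hamiltonian is known, one can ask how this radiation modifies the flow. The question has been studied in the hydrodynamic approximation [4], through the force acting on the mean density and current [5,6], and recently for low-frequency modes on a piecewise constant background [7].

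The closest work is that of Ciliberto, Balbinot, Fabbri and Pavloff [8,9]. They derived backreaction equations that are finite in one dimension and solved them far from the horizon. They concluded that the interior carries a stationary undulation and that, for a waterfall, the upstream Mach number decreases while the downstream one increases. They left two problems open. The solution was not continued through the horizon, so the amplitude of the undulation remained unknown. Also, the boundary conditions were chosen by analogy with a uniform gas and were not deduced from the dynamics.

We address both problems. Radiation conditions are familiar for classical flow past an obstacle [10], and classical black-hole flows are known to expel undulations [11]. These results do not settle the quantum case, where the source fills the whole interior. Indeed, Ref. [8] notes that the undulation is an ingoing wave and attributes its presence to this extended source. We show that the source does not feed it. Our only assumption on the formation of the horizon is that the quantum stress relaxes to its stationary value in the sense of Eq. (10).

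Section I casts the backreaction equations as conservation laws, and Sec. II determines their source. Section III derives the boundary conditions. Section IV gives the explicit solution and the Mach numbers. Two calculations are deferred to the appendixes.

## I. Conservation laws

We set $\hbar=m=1$ and write $\partial_x$ as a prime. The background is a stationary Gross-Pitaevskii solution $\varphi$, with density $\rho$, velocity $V$, current $J=\rho V>0$, sound speed $c=\sqrt{g\rho}$ and healing length $\xi=1/c$. The potential $U$ is constant outside a finite interval and may contain steps and δ peaks.

We assume $V'\ge0$. The flow tends exponentially to a uniform subsonic state upstream (index $u$, $x\to-\infty$), and it is uniform and supersonic downstream (index $d$). The waterfall and δ-peak flows of Ref. [12] belong to this class.

As in Ref. [5], we work with the mean density and current. They obey exactly

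$$
\partial_t\langle\hat\rho\rangle+\langle\hat J\rangle'=0,\qquad 
\partial_t\langle\hat J\rangle+\langle\hat\Pi\rangle'=-U'\langle\hat\rho\rangle, \tag{1}
$$

where $\hat\Pi=\hat\Psi'^\dagger\hat\Psi'-\frac14\hat\rho''+\frac g2\hat\Psi^{\dagger2}\hat\Psi^2$.

Write $\hat\Psi=\varphi(1+\hat a+\chi)$, where $\hat a=\hat\eta/2+i\hat\theta$ is the Bogoliubov field and $\chi$ is of second order. Define $y$ by $\langle\hat\rho\rangle=\rho(1+y)$, and let $z=\varphi'/\varphi$ and $\beta=\chi'+\langle\hat a^\dagger\hat a'\rangle$. To second order,

$$
\begin{aligned}
\langle\hat\Psi^\dagger\hat\Psi'\rangle&=\rho\,[z(1+y)+\beta],\\
\langle\hat\Psi'^\dagger\hat\Psi'\rangle&=\rho\,[|z|^2(1+y)+2\,\mathrm{Re}(\bar z\beta)+\langle\hat a'^\dagger\hat a'\rangle].
\end{aligned}\tag{2}
$$

The first line equals $\frac12\langle\hat\rho\rangle'+i\langle\hat J\rangle$, which allows $\beta$ to be eliminated. Using also $\langle\hat\Psi^{\dagger2}\hat\Psi^2\rangle=\langle\hat\rho\rangle^2+\rho^2g^{(2)}$, we get

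$$
\begin{aligned}
\langle\hat\Pi\rangle&=\frac{\langle\hat J\rangle^2}{\langle\hat\rho\rangle}+\frac g2\langle\hat\rho\rangle^2-\frac{\langle\hat\rho\rangle}{4}\big(\ln\langle\hat\rho\rangle\big)''+P,\\
P&=\rho\langle\hat a'^\dagger\hat a'\rangle+\tfrac12\rho c^2g^{(2)} .
\end{aligned}\tag{3}
$$

Define $w$ by $\delta J=\rho(w+Vy)$. Linearizing Eq. (1) gives

$$
\rho\,\partial_ty+\delta J'=0,\qquad \partial_tw+b'=-\frac{P'}{\rho},\qquad b=Vw+c^2y-\frac{(\rho y')'}{4\rho}. \tag{4}
$$

The fields $y$, $y'$, $w$ and $b+P/\rho$ are continuous. These are the equations of Ref. [8] in other variables. The velocity correction used there is $\delta V=w-j/\rho$, with $j=\rho\,\mathrm{Re}\langle\hat\eta\hat v\rangle$ and $\hat v=\hat\theta'$.

In this form a uniform stress $P$ visibly exerts no force. Moreover, up to state-independent commutators, $P$ is the symmetrized average of $\rho(\hat v^2+\frac14\hat\eta'^2+\frac12c^2\hat\eta^2)$. The two zero-mode operators of Ref. [13] do not contribute to this average: one drops out of $\hat\eta$ and $\hat v$, and the other annihilates the state.

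## II. The quantum stress

### A. Asymptotic values

The pair $(\hat\eta,\hat v)$ obeys Eq. (4) with $P=0$. In a uniform region, a wave $e^{iqx-i\omega t}$ has

$$
v=\zeta\eta,\qquad \zeta=\omega/q-V,\qquad \zeta^2=c^2+q^2/4 . \tag{5}
$$

We use the channels and the matrix $S(\omega)$ of Refs. [8,12], and we take the ingoing vacuum as the state. There are three ingoing modes $L=0,1,2$. The last has negative norm and exists only below a threshold $\Omega$.

Let $\omega_B=|k|\sqrt{c^2+k^2/4}$ and $v_k=V+\partial_k\omega_B$. The outgoing phonons have occupations

- $n_k=|S_{02}|^2$ at $k=q_{0|\rm out}$, upstream;
- $n_k=|S_{12}|^2$ at $k=q_{1|\rm out}$ and $n_k=|S_{22}|^2-1$ at $k=-q_{2|\rm out}$, downstream.

A unit density of phonons contributes $k\,\partial_k\omega_B$ to $\rho\langle\hat a'^\dagger\hat a'\rangle$, $k^2/\omega_B$ to $\rho g^{(2)}$, and $k$ to $j$. The vacuum contributes $2c^3/3\pi$, $-2c/\pi$ and $0$, respectively. Hence $P_\alpha=\tau_\alpha+\rho_\alpha\sigma_\alpha$ for $\alpha=u,d$, with

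$$
\tau=\frac{2c^3}{3\pi}+\int\!\frac{dk}{2\pi}\,n_k\,k\,v_k,\qquad 
\rho\sigma=-\frac{c^3}{\pi}+\int\!\frac{dk}{2\pi}\,n_k\Big(\frac{c^2k^2}{2\omega_B}-Vk\Big). \tag{6}
$$

A superscript $H$ will denote the integrals alone. The corrections to $P_\alpha$ at finite $x$ are oscillatory frequency integrals. Their contributions from $\omega=0$ and from the square-root threshold give $P'=O(|x|^{-3/2})$, so $P'$ is integrable at infinity.

We take from Refs. [8,9] the asymptotic Bernoulli relation for stationary solutions, $V_\alpha\delta V_\alpha+c_\alpha^2(y_\alpha+\frac12g^{(2)}_\alpha)=\delta\mu$, in which $\delta\mu$ is the same on both sides. In our variables it reads

$$
b_\alpha=\frac{V_\alpha\,\delta J}{\rho_\alpha}+(c_\alpha^2-V_\alpha^2)\,y_\alpha=\delta\mu-\sigma_\alpha . \tag{7}
$$

### B. Absence of purely outgoing solutions

Set $P=0$ in Eq. (4) and let $h=b-Vw$. Multiply the first equation by $h$ and the second by $\rho w$, add them, and use $(\rho V)'=0$. The result is

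$$
\partial_tE+f'=-\rho V'\big(w^2+\tfrac14y'^2+\tfrac12c^2y^2\big), \tag{8}
$$

where

$$
E=\tfrac12\rho\big(w^2+c^2y^2+\tfrac14y'^2\big),\qquad 
f=\tfrac12J\big(w^2+c^2y^2-\tfrac14y'^2\big)+\rho wh-\tfrac14\rho y'\partial_ty .
$$

This is the radiation-stress balance of Ref. [14], or the linearized relative-energy identity of Ref. [15]. For a complex solution we add the identities for its real and imaginary parts.

Consider a solution proportional to $e^{st}$, in one of three cases.

1. $\mathrm{Re}\,s>0$ and the solution decays at infinity. Then $f(\pm\infty)=0$.
2. $s=-i\omega\neq0$ and no ingoing or growing wave is present. Each propagating wave has $f$ equal to $E$ times its group velocity. Interference terms vanish, because $f$ is constant in a uniform region.
3. $s=0$, the solution tends to constants at both ends, and $w_u+c_uy_u=0$. At infinity, $4f/\rho=(V+c)(w+cy)^2+(V-c)(w-cy)^2$.

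In each case $f(+\infty)\ge0\ge f(-\infty)$. The integral of the left side of Eq. (8) is therefore nonnegative, while that of the right side is nonpositive. Thus $y=w=0$ wherever $V'>0$. By uniqueness for ordinary differential equations, the solution vanishes everywhere.

It follows that the response of $(\hat\eta,\hat v)$ has no pole for $\mathrm{Im}\,\omega\ge0$, including at $\omega=0$.

### C. Stress in the interior

Let $q_\ell$, $\ell=1,2$, be the downstream outgoing wave vectors. Above $\Omega$, $q_2$ is the decaying evanescent root. Let $A_{L\ell}$ be the coefficient of $e^{iq_\ell x}$ in the density mode $\eta_L$. The modes are normalized so that an ingoing wave has squared amplitude $q^2/(2\rho\,\omega_B|v_k|)$. For the waterfall and δ peak, the $A_{L\ell}$ solve the $4\times4$ linear matching problem of Ref. [12]. Put

$$N_{\ell\ell'}=\sum_{L=0,1}A_{L\ell}\bar A_{L\ell'} .$$

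Appendix A shows that, in the uniform downstream region,

$$
P(x)-P_d=2\rho_d\int_0^\infty\!\frac{d\omega}{2\pi}\sum_{\ell,\ell'}{}'\,N_{\ell\ell'}\Big(\zeta_\ell\bar\zeta_{\ell'}+\frac{q_\ell\bar q_{\ell'}}4+\frac{c_d^2}2\Big)e^{i(q_\ell-\bar q_{\ell'})x}. \tag{9}
$$

The primed sum omits the $x$-independent terms, namely $(1,1)$ and, below $\Omega$, $(2,2)$.

No ingoing wave vector appears in Eq. (9). This matters because ingoing and outgoing waves beat, as $\omega\to0$, at the undulation wave vector

$$\kappa=2\sqrt{V_d^2-c_d^2}.$$

These potentially resonant terms have been removed exactly.

## III. Retarded solution

Let $y=w=0$ at $t=0$, so that $\rho_u$ and $V_u$ describe the gas supplied from upstream. We study the time averages $y_s(x)=s\int_0^\infty e^{-st}y(x,t)\,dt$, and likewise $w_s$ and $P_s$, as $s\to0^+$. If the flow settles to a stationary state, the averages converge to that state.

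We assume that $P_s\to P$ locally in $L^1$. We also assume that, for some $x_0$ and some function $F$ with $F'$ integrable on each half-line,

$$
\int_{|x|>x_0}\big|P_s'(x)-P'(x)-sF'(sx)\big|\,dx\to0 . \tag{10}
$$

In words, the stress relaxes near the horizon, while far away it may retain an arbitrary modulation on a scale growing like $t$. This covers any switching $\lambda(t)P(x)$ with $\lambda\to1$, for which $F=0$. It also covers Hawking phonons spreading at their group velocities.

**Our first main result is that $(y_s,w_s)$ converges, uniformly on bounded intervals, to the unique bounded stationary solution of Eq. (4) satisfying**

$$
y'(+\infty)=0,\qquad w_u+c_uy_u=-\mathcal I,\qquad 
\mathcal I=\frac{1}{\rho_u(V_u+c_u)}\int_{-\infty}^0e^{X/(V_u+c_u)}F'(X)\,dX. \tag{11}
$$

In particular, there is no undulation, whatever $F$ may be.

To prove this, note that the averages form the bounded solution of Eq. (4) with $\partial_t$ replaced by $s$. We drop their index. In a uniform region there are four exponents $p$, given by $s=-p(V+\zeta)$ and $\zeta^2=c^2-p^2/4$. Direct differentiation shows that

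$$
I_p=b+\zeta\,\frac{\delta J}{\rho}-\frac p4\,(y'+py)\qquad\text{obeys}\qquad I_p'=pI_p-\frac{P_s'}{\rho}. \tag{12}
$$

As $s\to0$, two exponents behave as $-s/(V\pm c)$, with $I_p\to b\pm c\,\delta J/\rho$. The other two tend to the roots of $p^2=4(c^2-V^2)$, with $I_p\to-\frac14(y''+py')$. The four combinations remain independent at $s=0$.

*Downstream*, the exponents with positive real part are $p\simeq\pm i\kappa+sV_d/(V_d^2-c_d^2)$. For these, boundedness requires

$$
I_p(x)=\frac1{\rho_d}\int_x^\infty e^{p(x-x')}P_s'(x')\,dx' . \tag{13}
$$

Insert Eq. (10). With $X=sx'$, the term in $F'$ is a Fourier transform of an integrable function at frequency $\kappa/s$. It vanishes as $s\to0$ by the Riemann-Lebesgue lemma. The term in $P'$ converges by dominated convergence, and its limit vanishes as $x\to+\infty$. Hence $y''\pm i\kappa y'\to0$, which is the first condition (11).

*Upstream*, the exponents with negative real part are $p\simeq-2\sqrt{c_u^2-V_u^2}$ and $p\simeq-s/(V_u+c_u)$. For these,

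$$I_p(x)=-\frac1{\rho_u}\int_{-\infty}^xe^{p(x-x')}P_s'(x')\,dx' .$$

The first relation removes the growing exponential. In the second, let $s\to0$ and then $x\to-\infty$. Since $b+c\,\delta J/\rho=(V+c)(w+cy)$ for a uniform perturbation, this gives the second condition (11).

The exponential tail of the background adds an integrable coupling between the four $I_p$ on $x<-x_0$. Integrate the two combinations above from $-\infty$ and the other two from $-x_0$. All kernels are then bounded by one. For large $x_0$ the iteration in this coupling converges uniformly in $s$, so the limits are unaffected.

We have obtained four linear conditions on the four integration constants in $[-x_0,x_0]$. Their coefficients and right sides are continuous at $s=0$. The homogeneous system at $s=0$ is case 3 of Sec. II B, so it is invertible. This proves existence, uniqueness and convergence.

For phonons leaving the horizon at their group velocity, the excess upstream stress is $\int\frac{dk}{2\pi}n_k\pi_k\Theta(t-x/v_k)$, with $\pi_k=k\,\partial_k\omega_B+c^2k^2/2\omega_B$. Then $F(X)=\int\frac{dk}{2\pi}n_k\pi_ke^{-X/v_k}$, and

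$$
\mathcal I=\frac1{\rho_u}\int\!\frac{dk}{2\pi}\,\frac{n_k\,\pi_k}{V_u+c_u-v_k}. \tag{14}
$$

## IV. Solution in the whole space

We now take $U=-U_0\Theta(x)+\Lambda\delta(x)$. The waterfall has $\Lambda=0$ and the δ peak has $U_0=0$. In both cases the flow is uniform for $x>0$.

### A. Profiles and matching

Let $Y=\rho'/\rho$. Linearizing Eq. (3) gives

$$
\delta\Pi=\rho b+V\delta J+P+\frac\rho4\,(Yy'-Y'y). \tag{15}
$$

In a stationary state $\delta J$ is constant, and $\delta\Pi$ is constant on each half-line. For a bounded solution, Eqs. (6) and (7) give its values:

$$\delta\Pi_\alpha=\rho_\alpha\delta\mu+V_\alpha\delta J+\tau_\alpha .$$

For $x>0$, Eq. (15) becomes

$$\tfrac14(y''+\kappa^2y)=\tfrac14\kappa^2y_d+(P-P_d)/\rho_d .$$

Any two distinct roots $q,\tilde q$ of Eq. (5) at the same frequency satisfy

$$
\zeta\tilde\zeta+\frac{q\tilde q}4+\frac{c^2}2=\Big[V^2-c^2-\frac{(q-\tilde q)^2}4\Big]\Big[\frac14+\frac{c^2+\zeta\tilde\zeta}{q\tilde q}\Big].
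$$

To check this, put $q=2c\sinh t$, $\zeta=c\cosh t$ and $t_\pm=(t\pm\tilde t)/2$. Equality of the frequencies means $V=-c\cosh2t_+\cosh t_-/\cosh t_+$. The two brackets are then $c^2(2\cosh2t_++1)\sinh t\sinh\tilde t/\cosh^2t_+$ and $\cosh^2t_+/(2\sinh t\sinh\tilde t)$. Their product is $c^2(\cosh2t_++\frac12)$, which is the left side.

Applying this identity to Eq. (9), we find the interior profile $y(x)=y_d+\Delta(x)$, with

$$
\boxed{\ \Delta(x)=2\int_0^\infty\!\frac{d\omega}{2\pi}\sum_{\ell,\ell'}{}'\,N_{\ell\ell'}\Big[\frac14+\frac{c_d^2+\zeta_\ell\bar\zeta_{\ell'}}{q_\ell\bar q_{\ell'}}\Big]e^{i(q_\ell-\bar q_{\ell'})x}\ } \tag{16}
$$

The integrand is finite at $\omega=0$, where $q_1-q_2\to0$ and the identity shows that the bracket is bounded. At large $\omega$, the evanescent amplitude is $O(q^{-2})$ relative to the incident one, because it is generated by the bounded anomalous coupling $g\varphi^2$. The bracket of the mixed terms is also $O(q^{-2})$. Thus $\Delta(0)$ and $\Delta'(0^+)$ are finite. Both $\Delta$ and $\Delta'$ vanish at infinity, so Eq. (16) satisfies the first condition (11).

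For $x<0$ we have $b=b_u-\int_{-\infty}^xP'/\rho$, and Eq. (15) is solved by one quadrature:

$$
y(x)=4Y(x)\int^x\frac{\delta\Pi_u-\rho b-V\delta J-P}{\rho Y^2}\,dx' . \tag{17}
$$

The integration constant is fixed by continuity of $y$ and $y'$ at the origin.

It remains to connect the two sides. By the Gross-Pitaevskii equation, $Y$ jumps by $4\Lambda$ at $x=0$, while $U-\frac14Y'-\frac18Y^2$ is continuous. Since $Y(0^+)=0$, the jump of $Y'$ is $8\Lambda^2-4U_0$. The jump of Eq. (15) then gives

$$
\boxed{\ (V_d-V_u)\,\delta J-(\rho_u-\rho_d)\,\delta\mu=\tau_u-\tau_d+\rho_d\Big\{(U_0-2\Lambda^2)\,[y_d+\Delta(0)]+\Lambda\Delta'(0^+)\Big\}\ } \tag{18}
$$

Here $y_d$ is given by Eq. (7).

**Equations (16)–(18) are our second main result.** Together with Eqs. (7) and (11), they determine $\delta\mu$, $\delta J$ and the whole profile. Equation (18) is the one-loop correction to the relation between current and chemical potential of the transonic flow, and it does not involve $F$.

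### B. Waterfall

We use units in which $c_u=1$ and write $M=M_u$. Then [12]

$$V_u=c_d=M,\qquad V_d=1/M,\qquad \rho_d=M^2\rho_u,\qquad U_0=\frac{(1-M^2)^2}{2M^2}.$$

Eliminating $y_d$ from Eq. (18) gives

$$
(1+2M^2)\frac{\delta J}{J}-(2+M^2)\,\delta\mu=\frac{2(1+M^2)}{1-M^2}\,\frac{\tau_u-\tau_d}{\rho_u}+M^2\sigma_d+(1-M^4)\Delta(0).
$$

Now insert $\delta J/J=y_u+w_u/M$ and $\delta\mu=Mw_u+y_u+\sigma_u$. We obtain

$$
(1+M^2)\,\frac{w_u}{M}-y_u=\mathcal R, \tag{19}
$$

where

$$
\begin{aligned}
\rho_u\mathcal R={}&-\frac{2+4M-M^2+M^3}{3\pi(1+M)^2}+(1+M^2)\,\rho_u\Delta(0)\\
&+\frac{1}{1-M^2}\Big[\frac{2(1+M^2)}{1-M^2}\,(\tau^H_u-\tau^H_d)+\rho_d\sigma_d^H+(2+M^2)\,\rho_u\sigma_u^H\Big].
\end{aligned}\tag{20}
$$

With Eq. (11), this yields, for every $0<M<1$,

$$
w_u=\frac{M(\mathcal R-\mathcal I)}{1+M+M^2},\qquad y_u=-\frac{M\mathcal R+(1+M^2)\,\mathcal I}{1+M+M^2}. \tag{21}
$$

An elementary estimate checks the first term of Eq. (20). For $M\to0$ the step acts as a wall from which atoms escape at speed $V_d$, and momentum balance gives $J\simeq2\Pi_u/V_d$. The one-loop pressure is $\Pi_u=\frac12\rho_u-1/3\pi$. Hence $\delta J/J=-2/(3\pi\rho_u)$, which is the value of that term at $M=0$.

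The other bounded stationary solutions are obtained by adding $A\cos\kappa x+B\sin\kappa x$ in the interior. This replaces $\Delta(0)$ by $\Delta(0)+A$, while $B$ is unconstrained. The conditions $\delta\mu=\delta V_u=0$ of Ref. [8] therefore fix $A$ and leave $B$ free. When $A\neq0$, they describe a flow into which a wave is continuously sent from $x=+\infty$.

### C. Mach numbers of a near-critical waterfall

We define the Mach numbers as in Ref. [8], using the superfluid velocity and the one-loop ground-state sound speed:

$$
\frac{\delta M_\alpha}{M_\alpha}=\frac{\delta J}{J}-\frac32\,y_\alpha-\frac{j_\alpha}{J}+\frac1{4\pi\rho_\alpha\xi_\alpha}. \tag{22}
$$

Let $\epsilon=1-M\to0$, keeping $\epsilon\gg1/\rho\xi$ so that perturbation theory applies. Appendix B shows that $j_\alpha=O(\epsilon)$ and

$$
\rho_\alpha\sigma^H_\alpha\simeq3\epsilon\,\mathcal H_\alpha,\qquad \tau_u^H-\tau_d^H\simeq\tfrac12\epsilon^2\,\mathcal K,\qquad \rho_u\Delta(0)\simeq\mathcal E .
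$$

The four constants $\mathcal H_u$, $\mathcal H_d$, $\mathcal K$ and $\mathcal E$ are integrals of positive functions.

Equation (22) gives $\delta M_u\to w_u-\frac12y_u+1/4\pi\rho=\frac12\mathcal R+1/4\pi\rho$. This is exactly the combination fixed by Eq. (19), so $\mathcal I$ drops out. The first term of Eq. (20) tends to $-1/2\pi$ and cancels the correction to the sound speed.

Subtracting the two relations (7) gives

$$y_u+2y_d\to2\,\frac{\delta J}{J}+\frac1\rho\Big[\frac1{2\pi}+\frac32(\mathcal H_d-\mathcal H_u)\Big],$$

and hence $\rho(\delta M_u+2\delta M_d)\to\frac94(\mathcal H_u-\mathcal H_d)$. Restoring $\xi$, we arrive at

$$
\boxed{\ \begin{aligned}
\rho\xi\,\delta M_u&\to\tfrac94\mathcal H_u+\tfrac34\mathcal H_d+\tfrac14\mathcal K+\mathcal E>0,\\
\rho\xi\,\delta M_d&\to-\tfrac32\mathcal H_d-\tfrac18\mathcal K-\tfrac12\mathcal E<0 .
\end{aligned}\ } \tag{23}
$$

Backreaction thus moves both Mach numbers toward unity. The signs follow from positivity alone. The magnitudes, estimated in Appendix B, compare with the earlier ones as follows.

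| $M\to1$ | $\rho\xi\,\delta M_u$ | $\rho\xi\,\delta M_d$ | $\rho\xi\,A$ |
|---|---|---|---|
| Conditions of Ref. [8] | $-0.080$ | $+0.057$ | $-0.19$ |
| Retarded solution | $+0.11$ | $-0.038$ | $0$ |

The last column follows because an undulation shifts $\delta M_u$ by $A$. The difference between the two rows is entirely due to the ingoing wave implied by the earlier boundary conditions.

## V. Conclusion and perspectives

The retarded solution of the backreaction equations has a uniform far interior for every monotonically accelerated transonic flow. For the waterfall and δ peak it is given in the whole space by Eqs. (16)–(18). For a near-critical waterfall it reduces the contrast between the two Mach numbers, by an amount that does not depend on how the Hawking flux was switched on.

The analysis is limited to one loop, zero temperature and constant coupling. Condition (10) is an assumption on the relaxation of the fluctuations, and we have not derived it from a microscopic formation history. The stationary solution with boundary conditions (11) does not depend on that assumption.

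The signs in Eq. (23) are established only near $M=1$. At the experimental value $M\simeq0.59$ [3,13], the integrals in Eqs. (14) and (20) remain to be evaluated. The resulting change of the Hawking spectrum would also require the one-loop corrections to the Bogoliubov equations.

## Appendix A: Derivation of Eq. (9)

Let

$$G(x,x';\omega)=\int_0^\infty dt\,e^{i\omega t}\,[\hat\eta(x,t),\hat\eta(x',0)],$$

and for any kernel write $\widetilde G(x,x')=G(x,x')+\overline{G(x',x)}$. For $\omega>0$ the mode expansion gives

$$
\widetilde G=\eta_0(x)\bar\eta_0(x')+\eta_1(x)\bar\eta_1(x')-\eta_2(x)\bar\eta_2(x'). \tag{A1}
$$

The symmetrized equal-time correlator is $\int_0^\infty\frac{d\omega}{2\pi}\,\mathrm{Re}\,C$, where $C$ is the same sum with all signs positive.

For $\mathrm{Im}\,\omega>0$, two downstream roots have $\mathrm{Im}\,q>0$ (outgoing) and two have $\mathrm{Im}\,q<0$ (ingoing). When $x$ and $x'$ both lie in the uniform region,

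$$
G=G_0(x-x')+G_1+G_2,\qquad G_n=\sum_{\ell=1,2}g_{\ell n}(\omega)\,e^{iq_\ell x-iq_{n|\rm in}x'} .
$$

Here $G_0$ is the function of the uniform gas, and $G_n$ is the reflection of its $n$th ingoing wave.

The function $G_1$ is analytic in the upper half-plane. It has no poles by Sec. II B. Branch points could only come from double roots of Eq. (5), which satisfy $2\zeta^2+V_d\zeta-c_d^2=0$. One solution gives $\omega=\pm\Omega$, where the singularity is an integrable inverse square root. The other has $0<\zeta<c_d$, with $q$ and $\omega=q(V_d+\zeta)$ imaginary and of the same sign. It is therefore a coalescence of the two outgoing roots, in which $G_1$ is symmetric and stays regular.

After smearing in $x$ and $x'$ with smooth test functions, $G_1$ decays faster than any power of $\omega$, because $|q|\sim|\omega|^{1/2}$. Hence $\int_{-\infty}^\infty G_1\,d\omega=0$. The commutator is purely imaginary, and $\omega\to-\bar\omega$ exchanges the two ingoing roots. So $G_1(-\omega)=-\overline{G_2(\omega)}$ for real $\omega$, and

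$$
\mathrm{Re}\int_0^\infty(\widetilde G_1-\widetilde G_2)\,d\omega=0 . \tag{A2}
$$

*Below threshold*, $C=\widetilde G+2\eta_2\bar\eta_2$. Split $\eta_2=\eta_2^{\rm in}+\eta_2^{\rm out}$. The channel $2|\rm in$ occurs only in this mode, so Eq. (A1) shows that its in-out cross terms equal $-\widetilde G_2$. Therefore

$$
C=\widetilde G_0+2\eta_2^{\rm in}\bar\eta_2^{\rm in}+(\widetilde G_1-\widetilde G_2)+2\eta_2^{\rm out}\bar\eta_2^{\rm out}.
$$

Since $\widetilde G$ contains no product of the two distinct outgoing waves, Eq. (A1) also gives $A_{21}\bar A_{22}=N_{12}$.

*Above threshold*,

$$C=\widetilde G=\widetilde G_0+(\widetilde G_1-\widetilde G_2)+2\widetilde G_2 .$$

Now $q_{2|\rm in}=\bar q_2$. Comparison with Eq. (A1) identifies $\widetilde G_2$ with the terms $(\ell,\ell')=(1,2),(2,1),(2,2)$ of $\sum N_{\ell\ell'}e^{iq_\ell x-i\bar q_{\ell'}x'}$.

Integrating over $\omega$ and using Eq. (A2), we find that the correlator is a function of $x-x'$ plus

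$$
2\,\mathrm{Re}\int_0^\infty\frac{d\omega}{2\pi}\sum_{\ell,\ell'}{}'\,N_{\ell\ell'}\,e^{iq_\ell x-i\bar q_{\ell'}x'} .
$$

The same argument applies to $\hat v$, each wave being multiplied by its factor $\zeta$. The normal-ordering subtractions are those of the uniform gas and are already included in $P_d$. Equation (9) follows.

## Appendix B: Near-critical scattering

For $\epsilon\to0$, put $X=\sqrt{2\epsilon}\,x$ and $\omega=\frac14\epsilon\sqrt{2\epsilon}\,\nu$. The co-propagating sound branch decouples at leading order. The other branch obeys the linearized Korteweg-de Vries equation (cf. Refs. [11,16]),

$$\partial_t\eta+[(V-c)\eta]'+\tfrac18\eta'''=0 .$$

With $\eta=\partial_X\phi$, this becomes

$$
-i\nu\phi+W\,\partial_X\phi+\partial_X^3\phi=0,\qquad 
W=\begin{cases}-4+12\,\mathrm{sech}^2X,&X<0,\\ 8,&X>0.\end{cases}
$$

Upstream, the solutions are $(p/2-\tanh X)^2e^{pX}$ with $p^3-4p=i\nu$. At $X=0$ they have

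$$(\phi,\partial_X\phi,\partial_X^2\phi)=\big(p^2/4,\ i\nu/4,\ 2-p^2+i\nu p/4\big).$$

Write $\nu=4Q_0+Q_0^3$. The root to be excluded is $p=-r$, with $r=\sqrt{4+3Q_0^2/4}-iQ_0/2$. The two allowed solutions both satisfy

$$\partial_X^2\phi+i\Big(\frac8\nu+\frac{\nu}{r^2}\Big)\partial_X\phi+r^2\phi=0\qquad\text{at }X=0 .$$

A downstream solution $\sum_nC_ne^{iQ_nX}$, with $\nu=8Q_n-Q_n^3$, must therefore obey

$$
\sum_nC_nD(Q_n)=0,\qquad D(Q)=r^2-\Big(\frac8\nu+\frac{\nu}{r^2}\Big)Q-Q^2 .
$$

Below threshold, the negative-norm roots are $Q_{\rm out}=2Q_c\sin\gamma$ and $Q_{\rm in}=2Q_c\cos(\gamma+\pi/6)$, where $Q_c=\sqrt{8/3}$ and $0<\gamma<\pi/6$. A wave carries a norm flux proportional to $Q(8-3Q^2)$. The Hawking spectrum is thus

$$
n=\frac{Q_{\rm out}(8-3Q_{\rm out}^2)}{Q_{\rm in}(3Q_{\rm in}^2-8)}\left|\frac{D(Q_{\rm in})}{D(Q_{\rm out})}\right|^2-1 .
$$

It is positive by flux conservation. At low frequency $n\simeq8\sqrt2/9\nu$, in agreement with the $\epsilon\to0$ limit of the result of Ref. [12].

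In this limit $\omega_B\simeq|k|$ and the occupied $k$ are negative. Equation (6) then gives the scalings used in Sec. IV C, with

$$
\mathcal H_u=\int\!\frac{dQ_0}{2\pi}\,Q_0\,n,\qquad \mathcal H_d=\int\!\frac{dQ_{\rm out}}{2\pi}\,Q_{\rm out}\,n,\qquad \mathcal K=\int\!\frac{d\nu}{2\pi}\,(Q_0+Q_{\rm out})\,n .
$$

In Eq. (16) only the evanescent term $(2,2)$ survives, and its bracket tends to $2/|q_2|^2$. This gives

$$
\mathcal E=\frac1\pi\int_{2Q_c}^\infty\frac{dk}{k}\left|\frac{D(-k)}{D(Q_e)}\right|^2,\qquad \nu=k^3-8k,\qquad Q_e=\frac k2+i\sqrt{\frac{3k^2}4-8}.
$$

We estimated these integrals by hand. At the five Gauss-Legendre nodes in $\gamma$ the spectrum is:

| $\nu$ | 0.641 | 3.088 | 6.158 | 8.143 | 8.686 |
|---|---|---|---|---|---|
| $n$ | 1.516 | 0.1275 | 0.0252 | 0.0073 | 0.0013 |

These values give $\mathcal H_u\simeq0.0249$, $\mathcal H_d\simeq0.0094$ and $\mathcal K\simeq0.186$. The first two agree with the values $0.0248$ and $0.00936$ obtained in Ref. [8] from the full Bogoliubov equations.

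For $k=2Q_c\cosh t$ and $t=0,\frac18,\frac14,\frac12$, the squared ratio in $\mathcal E$ equals $0.094$, $0.039$, $0.014$ and $0.0014$. This gives $\mathcal E\simeq5\times10^{-4}$.
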